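\documentclass[10pt]{scrartcl}

\usepackage[english]{babel}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\declaretheorem[name=Theorem,numberwithin=section]{thm}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\PLS}{\textsf{PLS}}
\newcommand{\PSPACE}{\textsf{PSPACE}}

\title{Relocation Heuristics for the TSP and the Flow Shop are PLS-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that computing a locally optimal tour of the asymmetric Travelling
Salesperson Problem (TSP) is \PLS-complete when a move relocates a single city.
We prove the same for the Or-opt heuristic in the symmetric metric TSP, and for
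job insertion in the permutation flow shop. In all three cases there are initial
solutions from which every pivot rule needs exponentially many steps.
\end{abstract}

\section{Introduction}

Many optimization problems ask for a cheapest ordering of a set of objects. In
the TSP the objects are cities, and we pay for each pair of consecutive cities.
In the permutation flow shop they are jobs, which pass through a series of
machines in a common order, and we pay the completion time of the last job.

An obvious way to improve an ordering is to take one object out and put it back
elsewhere. For the TSP this move is called \emph{node insertion}. It suits
asymmetric distances well, since it reverses no part of the tour. The
\emph{Or-opt} heuristic~\cite{Or} extends it to segments of up to three cities.
For the flow shop, \emph{job insertion} is the basis of standard heuristics such
as tabu search and iterated greedy~\cite{RS,Tai}.

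How hard is it to find an ordering that no such move improves? Johnson,
Papadimitriou and Yannakakis~\cite{JPY} introduced the class \PLS{} for
questions of this kind. Krentel~\cite{Kre} gave a \PLS-completeness proof for
the TSP under $k$-opt, which exchanges up to $k$ edges, for a very large
constant~$k$. Heimann, Hoang and Hougardy~\cite{HHH24} pointed out a gap in that
proof and established the result for $k\ge 17$. Papadimitriou~\cite{Pap} proved
completeness for a variant of the Lin--Kernighan heuristic.

More is known about the number of steps that local search itself takes. A
problem has the \emph{all-exp property} if infinitely many instances have an
initial solution from which every improving sequence to a local optimum is
exponentially long. Heimann, Hoang and Hougardy proved this property for
$k$-opt with $k\ge5$~\cite{HHH24}, then for 4-opt, 3-opt and
2.5-opt~\cite{HHH25}, and recently for 2-opt~\cite{HHH26}. It concerns only the
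solutions reachable from one starting point, so it does not exclude a fast
algorithm of another kind.

Hardness of finding a local optimum passes to larger neighborhoods, but not to
smaller ones. Results on $k$-opt therefore do not determine the complexity of
the three relocation heuristics above, which to our knowledge has been open. We
determine it in this paper.

\subsection*{Results}

Our first theorem concerns moves of a single city.

\begin{restatable}{thm}{atsp}\label{thm:atsp}
The asymmetric TSP with the node insertion neighborhood is \PLS-complete, even
if the distances satisfy the triangle inequality.
\end{restatable}

For symmetric distances we need to move two cities at a time.

\begin{restatable}{thm}{oropt}\label{thm:oropt}
The symmetric metric TSP with the Or-opt neighborhood is \PLS-complete. This
remains true if only segments of at most two cities may be moved.
\end{restatable}

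Both theorems extend at once to every larger neighborhood that can be searched
in polynomial time, such as 3-opt. The third theorem follows from an exact
embedding of the asymmetric TSP into the flow shop.

\begin{restatable}{thm}{flowshop}\label{thm:flowshop}
Makespan minimization in the permutation flow shop with the job insertion
neighborhood is \PLS-complete, with or without the no-wait constraint.
\end{restatable}

Our reductions are tight in the sense of Sch\"affer and Yannakakis~\cite{SY},
which has consequences for the heuristics themselves.

\begin{corollary}\label{cor:allexp}
The problems of Theorems~\ref{thm:atsp}--\ref{thm:flowshop} have the all-exp
property. For each of them, it is \PSPACE-hard to compute a local optimum that
is reachable from a given solution by improving moves.
\end{corollary}

Two difficulties arise. First, a reduction must control \emph{all} local optima,
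and a relocation can repair very little of a badly arranged tour. In
Section~\ref{sec:tours} we describe a class of structures, called track systems,
that relocations assemble from any tour. Second, a move changes only three
edges, whereas the gain of a flip in Max-Cut, the problem we reduce from,
depends on many variables. In Section~\ref{sec:maxcut} we collect this gain at
one city by a sequence of preparatory moves.

\section{Preliminaries}

\subsection{Notation and Definitions}

We write $[P]$ for the indicator of a statement $P$. All weights are integers
given in binary. \emph{Exponential} means at least $2^{n^{\varepsilon}}$ for
input size $n$ and some fixed $\varepsilon>0$.

A node insertion deletes one city from a tour, joins its two neighbors, and
inserts the city into an edge of the remaining tour. An Or-move does the same
with a segment of at most three consecutive cities, which may be inserted in
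either orientation. Both moves replace at most three edges. Adding a constant to
all distances does not affect which moves are improving, and a large constant
makes the distances positive and enforces the triangle inequality. We may
therefore work with arbitrary integer distances.

In a permutation flow shop, job $j$ needs time $p(j,m)$ on machine $m$ and
visits machines $1,\dots,M$ in this order. If all machines process the jobs in
the order $\pi_1,\dots,\pi_n$, the makespan is given by the critical path
formula
\begin{equation}\label{eq:makespan}
  \max_{1=m_0\le m_1\le\dots\le m_n=M}\;
  \sum_{k=1}^n\sum_{m=m_{k-1}}^{m_k}p(\pi_k,m).
\end{equation}
A job insertion moves one job to another position in $\pi$. In the no-wait
version, a job may not pause between machines.

\subsection{Complexity of Local Search}

A local search problem is in \PLS{} if in polynomial time one can construct a
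solution, evaluate a solution, and find a better neighbor whenever there is one.
This clearly holds for our problems. A \emph{\PLS-reduction} maps an instance
$I$ to an instance $I'$, and each solution $s$ of $I'$ to a solution $\psi(s)$
of $I$. Both maps take polynomial time, and $\psi$ sends local optima to local
optima.

\begin{definition}[\cite{SY}]\label{def:tight}
A \PLS-reduction is \emph{tight} if there is a set $\mathcal R$ of solutions of
$I'$ with the following properties.
\begin{enumerate}[(i)]
  \item $\mathcal R$ contains all local optima.
  \item For each solution of $I$, a preimage in $\mathcal R$ can be found in
        polynomial time.
  \item If an improving sequence leads from $s\in\mathcal R$ to
        $s'\in\mathcal R$ and has no other member in $\mathcal R$, then
        $\psi(s')$ equals $\psi(s)$ or is a better neighbor of it.
\end{enumerate}
\end{definition}

In Max-Cut with the flip neighborhood, a solution assigns a bit to each vertex
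of a weighted graph, and a move changes one bit. We use two known results.

\begin{thm}[Els\"asser and Tscheuschner~\cite{ET}]\label{thm:et}
Max-Cut with the flip neighborhood is \PLS-complete on graphs of maximum degree
five.
\end{thm}

\begin{thm}[Monien and Tscheuschner~\cite{MT}]\label{thm:mt}
On graphs of maximum degree four, Max-Cut with the flip neighborhood has the
all-exp property, and computing a local optimum reachable from a given cut by
improving flips is \PSPACE-hard.
\end{thm}

\section{From Track Systems to Tours}\label{sec:tours}

\subsection{Track Systems}

We store a bit by letting a city choose between two paths. Heimann, Hoang and
Hougardy~\cite{HHH25} store bits in a similar way for 3-opt. The conditions
below restrict how the paths overlap, and this lets us control every tour.

\begin{definition}
A \emph{track system} consists of \emph{tokens}, \emph{doors}, and a sequence of
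\emph{tracks}. Each track is a list of distinct tokens, and the following hold.
\begin{enumerate}
  \item[(T1)] Each token is listed on exactly two tracks. It is a \emph{guest}
        of the earlier track and a \emph{resident} of the later one. Two tracks
        share at most one token.
  \item[(T2)] Each door is attached to exactly two tracks, and each track to at
        most one door.
  \item[(T3)] A track with a guest lists at most two tokens, and only the first
        of them is a guest.
\end{enumerate}
\end{definition}

A \emph{state} places each token on one of its two tracks and gives each door a
bit. In a state, a track consists of a \emph{head}, the tokens placed on it in
their listed order, and a \emph{tail}. The head is the bit of the attached door,
or a fixed symbol if there is no door. The tail is a fixed symbol. Each track
specifies an integer cost for every pair that can be consecutive on it, and the
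cost of a state is the sum over all consecutive pairs on all tracks. A
\emph{flip} moves one token to its other track or changes the bit of one door.

\subsection{The Instances}

Fix a track system. We create one city for each token, two cities $d_0,d_1$ for
each door $d$, one city for each tail, and one \emph{head city} for each track
without a door. We assume that there are at least four cities.

To treat both versions of the TSP together, we use the standard doubling of
cities~\cite{JV}. Each city $v$ has two \emph{hands} $v^-$ and $v^+$. A
\emph{signed tour} is a perfect matching of the hands that forms a single cycle
together with the pairs $v^-v^+$. Directed tours are the signed tours in which
every edge joins hands of opposite signs: the arc $(u,v)$ is the edge $u^+v^-$.

Let $u$ be a city other than a head city, let $p$ be a hand of $u$, and let $a$
be a hand of another city with sign opposite to that of $p$. The \emph{basic
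move} that \emph{attaches $p$ to $a$} deletes $u$, closes the gap, and inserts
$u$ into the edge at $a$ so that $p$ is joined to $a$. On a directed tour this
is a node insertion. If we regard the hands as the vertices of a symmetric
instance, it is an Or-move of two vertices.

For each door, call one of its tracks \emph{forward} and the other
\emph{backward}. Tracks without a door are forward. On a forward track, the
\emph{near} hand of a token or tail $v$ is $v^-$ and its \emph{far} hand is
$v^+$. On a backward track it is the other way round. The \emph{head hands} of a
track attached to $d$ are $d_0^+,d_1^+$ if it is forward, and $d_0^-,d_1^-$ if
it is backward. A track with head city $v$ has the single head hand $v^+$. We
distinguish two kinds of edges.
\begin{itemize}
  \item The \emph{door edge} $d_b^+d_{1-b}^-$ represents the bit $b$ of door
        $d$. It leaves the head hands $d_b^-$ and $d_{1-b}^+$ free, and both of
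        these stand for the head $b$.
  \item A \emph{track edge} of a track $\tau$ joins a head hand of $\tau$, or
        the far hand of a token of $\tau$, to the near hand of a later token or
        of the tail of $\tau$. It inherits the cost of the corresponding pair.
\end{itemize}
By (T1), no edge is a track edge of two tracks.

A state determines one door edge for each door and one path of track edges for
each track. Together they cover the cities by disjoint directed paths. For
instance, a door with bit $b$ lies on a path
\[
  \underbrace{\text{tail}\to\cdots\to}_{\text{backward track}}
  d_b\to d_{1-b}
  \underbrace{\to\cdots\to\text{tail}}_{\text{forward track}}.
\]
A signed tour is \emph{legal} if it contains all these edges for some state. Its
other edges join \emph{loose} hands, by which we mean the far hands of tails and
the hands $v^-$ of head cities. In particular, a legal tour determines its
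state, and every state has a legal directed tour.

We next define a penalty for illegal tours. Penalizing unwanted edges according
to a priority order on their endpoints is an idea from~\cite{HHH24}. We rank the
hands that are not loose, going through the tracks in order. For each track we
first list its head hands, which share one rank. Then we list the near and the
far hand of each of its \emph{residents} in turn, and finally the near hand of
its tail. If there are $r$ ranks, a hand of rank $k$ has weight $4^{r-k}$. Loose
hands have weight $0$. We write $\omega(a)$ for the weight of a hand $a$, and
let $Y$ be one more than the total weight of all hands.

A hand is \emph{exposed} in a signed tour $T$ if its edge is neither a door edge
nor a track edge. Put
\[
  \Pi(T)=\sum_{a\text{ exposed}}\omega(a)
        +Y\cdot\bigl|\{d : T\text{ contains no door edge of }d\}\bigr|.
\]
A tour contains at most one edge of each door, so up to a constant $\Pi$ is a
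sum of edge costs. It is nonnegative, and it vanishes on legal tours. The
\emph{length} of $T$ is $K\,\Pi(T)$ plus the cost of its track edges, where $K$
exceeds twice the sum of the absolute costs of all track edges. Thus a tour of
smaller penalty is always shorter, and the length of a legal tour is the cost of
its state. All numbers have polynomially many bits.

\subsection{Repairing Illegal Tours}

\begin{lemma}\label{lem:repair}
If a signed tour $T$ is not legal, then some basic move decreases $\Pi$. In
particular, $\Pi(T)>0$.
\end{lemma}

\begin{proof}
If $T$ contains no edge of a door $d$, attach $d_1^-$ to $d_0^+$. Every removed
edge meets $d_0$ or $d_1$, so no door edge is lost, and $\Pi$ decreases by the
choice of $Y$. We may therefore assume that every door has its edge. Each track
then has exactly one head hand outside the door edges of $T$, which we call
\emph{active}.

Go through the tracks in order. Call a track \emph{complete} if $T$ contains a
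path of its track edges, from the active hand to the tail, that visits every
resident not visited by the path of an earlier track. A token cannot lie on two
such paths, because its edges would belong to two tracks. So if all tracks were
complete, $T$ would be legal. Let $\tau$ be the first track that is not.

Call a hand \emph{settled} if it is used by a door edge of $T$ or by the path of
a track before $\tau$. Settled hands are joined only to settled hands, and all
hands ranked with tracks before $\tau$ are settled. Call a resident of $\tau$
\emph{due} if it is not on an earlier path, and call the tail of $\tau$ due as
well. We note the following.
\begin{quote}
$(\ast)$ Every track edge of $T$ at a due city belongs to $\tau$.
\end{quote}
Indeed, the only other possibility is the earlier track of which that city is
the guest. By (T3) it is the only guest there, so the other end of the edge
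would be settled.

Now follow $T$ from the active hand of $\tau$. If it is joined to the near hand
of a guest of $\tau$, pass through that guest. Then pass through the due cities
in their listed order, for as long as the current hand is joined to the near
hand of the next one. As $\tau$ is not complete, we stop at a hand $a$ that is
not joined to the near hand $p$ of the next due city $u$. Let $q$ be the far
hand of $u$. We claim that attaching $p$ to $a$ decreases $\Pi$.

The move affects only $a$, $p$, $q$ and their partners in $T$, and afterwards
$a$ and $p$ are not exposed. There are at most three partners outside
$\{a,p,q\}$. None of them is settled or lies on an edge that we followed. Each
is therefore loose or ranked after $p$, and also after $q$ if $u$ is a token.
Their total weight is thus at most $\frac34\omega(q)$ if $u$ is a token, in
which case $\omega(q)=\frac14\omega(p)$. It is at most $\frac34\omega(p)$ if $u$
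is the tail, in which case $\omega(q)=0$. Either way, the hands that become
exposed weigh less than $\omega(p)$ in total.

If $p$ is exposed in $T$, the claim follows. Otherwise, by $(\ast)$, the partner
of $p$ is a head hand of $\tau$ or the far hand of a token listed before $u$. It
is not $a$, it is not settled, and it is not on an edge that we followed. Hence
it is the far hand of a guest $g$ that we did not pass. Then $a$ is the active
hand or a hand of a resident before $u$, so $\omega(a)>\omega(p)$. If $a$ is
exposed in $T$, the claim follows again.

In the remaining case, a track edge of $\tau$ joins $a$ to the near hand of a
city after $u$. By (T3), the track is $\tau=(g,u)$, and $a$ is the active hand
and is joined to the tail. By $(\ast)$, the hand $q$ is then exposed in $T$.
After the move it is joined to the tail by a track edge. So the move saves
$\omega(q)$ and loses at most $\frac34\omega(q)$.
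\end{proof}

On legal tours, moves correspond to flips.

\begin{lemma}\label{lem:flips}
Let $T$ be a legal tour with state $s$.
\begin{enumerate}[(a)]
  \item Every flip of $s$ is realized by a basic move from $T$ to a legal tour.
  \item Let $T'$ be a legal tour with state $s'$ and $|T\setminus T'|\le3$. If
        $s$ and $s'$ differ in a token $t$, then they differ in nothing else.
\end{enumerate}
\end{lemma}

\begin{proof}
To flip a token, insert it at its place in the path of its other track. To flip
a door with bit $b$, attach $d_b^-$ to $d_{1-b}^+$. This proves (a).

For (b), let $t$ move from track $\sigma$ to track $\tau$. A track whose path
changes loses at least one edge. So $T\setminus T'$ consists of the two edges of
$\sigma$ at $t$ and one edge of $\tau$. Hence no door and no other track
changes. A second token that moves would be listed on both $\sigma$ and $\tau$,
contrary to (T1).
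\end{proof}

\section{From Max-Cut to Track Systems}\label{sec:maxcut}

Fix a graph $G=(V,E)$ of maximum degree five, without isolated vertices, and
with edge weights $w$. For each edge $xy$ and bits $\beta,\gamma$ we introduce
the \emph{term} $C=(x=\beta)\wedge(y=\gamma)$, which has an \emph{$x$-literal}
and a \emph{$y$-literal}. Its weight is $w_C=W_0+w(xy)[\beta\ne\gamma]$, where
$W_0=1+\max_e|w(e)|$, so $w_C>0$. For $X\in\{0,1\}^V$ let
\[
  F(X)=-\sum_{C\text{ true under }X}w_C .
\]
This is $-W_0|E|$ minus the weight of the cut, so the improving flips are those
that decrease $F$.

Our track system has a token for each vertex, and its cost has three parts. The
\emph{main cost} $A$ is at least $F(X)$. It allows the gain of a vertex to be
collected next to its token by flips that leave $A$ unchanged. The \emph{logic
cost} $B$ evaluates a circuit that chooses the vertex, and the \emph{steering
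cost} $D$ makes the required flips improving.

\subsection{Layout of the Tracks}

We use two kinds of tokens and three kinds of tracks.
\begin{itemize}
  \item Each \emph{main token} is listed on one \emph{line}. Lines have no doors
        and may be long. A main token has value $1$, or is \emph{on}, if it is
        placed on its line.
  \item Each main token $t$ has its own \emph{port}. This is either the track
        $(t)$ or a track $(t,o_t)$, where $o_t$ is the \emph{control token} of
        $t$. A control token has value $1$ if it is placed on the port.
  \item Each control token $o$ has its own \emph{feed}, the track $(o)$.
\end{itemize}
A door \emph{joins} two tokens by being attached to their own tracks, that is,
to the port of a main token or the feed of a control token. Each token will have
at most one door. We order the tracks so that feeds come first, then ports, then
lines. Conditions (T1)--(T3) then hold. In formulas we identify tokens and doors
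with their values.

\begin{lemma}\label{lem:terms}
The following can be written as sums of costs of consecutive pairs: any function
of a token and its door, any function of $t$ and $o_t$, and $t\cdot f(d,o_t)$
for any function $f$, where $d$ is the door of $t$.
\end{lemma}

\begin{proof}
The first pair of a feed or port determines the bit of its door and the value of
its first token. If $t=1$, then $t$ is absent from its port, and the first pair
also determines $o_t$. If $t=0$, the pair that starts with $t$ determines $o_t$.
\end{proof}

\subsection{The Main Cost}

A \emph{stack} of a vertex $x$ is a list of terms involving $x$. We use the
following stacks.
\begin{itemize}
  \item For each bit $\beta$, the \emph{rest stack} $R_{x,\beta}$ lists all
        terms with the literal $x=\beta$.
  \item Let $\sigma$ be an assignment to the neighbors of $x$ under which the
        two values of $x$ give different cut weights, and let $\beta$ be the
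        worse value. The \emph{move stack} $M_{x,\sigma}$ lists first the terms
        $(x=1-\beta)\wedge(y=\sigma_y)$ and then the terms
        $(x=\beta)\wedge(y=\sigma_y)$, where $y$ runs over the neighbors of $x$.
\end{itemize}
There are at most $34$ stacks per vertex. A stack $S=(C_1,\dots,C_k)$ has main
tokens $g_{S,0},\dots,g_{S,k}$ and $h_{S,1},\dots,h_{S,k}$, each with a control
token. We call $g_{S,0}$ the \emph{base} of $S$. The stack is \emph{full} if all
these main tokens are on, and \emph{empty} if all are off. Each vertex $x$ also
has a main token, whose value we denote by $X_x$. The rest stack $R_{x,\beta}$
is \emph{true} if $X_x=\beta$, and \emph{false} otherwise.

Let $H=1+\sum_Cw_C$. The main cost $A$ is the sum of the following three kinds
of contributions.

\paragraph{Links.}
For $i\ge1$, a door $d$ joins $g=g_{S,i}$ and $h=h_{S,i}$. We call $(g,d,h)$ a
\emph{link} for the term $C=C_i$. It costs
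\begin{equation}\label{eq:link}
  w_C\bigl(h(1-d)+d(1-g)\bigr)\;\ge\;w_C\,h(1-g).
\end{equation}
Equality holds unless $g=h\ne d$.

\paragraph{Term lines.}
The line of a term $C$ on the edge $xy$ lists the $h$-tokens of all links for
$C$. Those from stacks of $x$ come first and form the \emph{$x$-group}, and the
others form the \emph{$y$-group}. A consecutive pair with one token from each
group costs $-w_C$, and all other pairs cost $0$. So the line costs $-w_C$ if
both groups have a token that is on, and $0$ otherwise.

\paragraph{Vertex lines.}
The line of $x$ has the token of $x$ in the middle. The $g$-tokens of the rest
stacks of $x$ are on one \emph{side} of it, and those of the move stacks are on
the other. On each side we number the positions $1,2,\dots$ from the outer end
towards $x$. Each stack occupies consecutive positions, in the order
$g_{S,0},g_{S,1},\dots$.

Let $a_1<\dots<a_m$ be the positions that are on in one side, and let $a_0=0$. A
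pair $(a_{j-1},a_j)$ is \emph{good} if $a_j$ is a base and $a_{j-1}=0$, or if
$a_j$ is not a base and $a_{j-1}=a_j-1$. Any other pair is \emph{bad} and costs
$H(a_{j-1}+a_j)$. A side has no bad pair exactly if the tokens that are on form
an initial segment, possibly empty, of the $g$-tokens of one stack.

Each $g$-token also has a \emph{price}, which depends on $X_x$. In a false rest
stack, every $g$-token has price $H$, including the base. In a move stack,
$g_{S,i}$ with $i\ge1$ has price $w_{C_i}$ if the $x$-literal of $C_i$ is false.
All other prices are $0$. If the innermost token that is on in a side is
$g_{S,i}$, then the side pays the prices of $g_{S,0},\dots,g_{S,i}$. This is a
cost of a consecutive pair: the inner neighbor of $g_{S,i}$ on the line is the
token of $x$ exactly if $X_x=1$.

\medskip
Call a state \emph{exact} if $A=F(X)$. Every $X$ has an exact state: make the
true rest stacks full and all other stacks empty, and set $d=g=h$ in each link.

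\begin{lemma}\label{lem:exact}
Every state satisfies $A\ge F(X)$. If a state is exact and flipping the token of
$x$ does not increase $A$, then this flip decreases $F$ and leads to an exact
state.
\end{lemma}

\begin{proof}
Call a state \emph{regular} if it has no bad pair and no $g$-token of a false
rest stack is on. In any other state, $A\ge H-\sum_Cw_C>0\ge F(X)$.

In a regular state, $A=\sum_CA_C$, where $A_C$ consists of the line of $C$, the
links for $C$, and the prices of those $g$-tokens of these links that are on.
Always $A_C\ge-w_C$. Suppose that $C$ has a false literal, say that of $x$. If
the line of $C$ costs $-w_C$, then some $h$ in the $x$-group is on. Either its
link costs at least $w_C$, or the linked token $g$ is on. In the latter case $g$
belongs to a move stack, by regularity, and has price $w_C$. Thus $A_C\ge0$ for
every false term, and $A\ge F(X)$.

Now let the state be exact, and suppose that flipping $x$ does not increase $A$.
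The states before and after the flip have $A\le0$, so both are regular. Hence no
$g$-token of a rest stack of $x$ is on. Each true term $C$ involving $x$ has
$A_C=-w_C$, so it has a link with $h=g=1$ in a stack of $x$. All these links
belong to a single move stack $M_{x,\sigma}$. Therefore $\sigma$ agrees with
$X$, and the true terms involving $x$ form one half of $M_{x,\sigma}$.

If they form the first half, the flip increases $F$, and hence also $A$ by the
first part. So they form the second half, and the flip decreases $F$. All
$g$-tokens of $M_{x,\sigma}$ are then on. The flip changes both $A$ and $F$ by
the weight of the second half minus the weight of the first.
\end{proof}

\subsection{Choosing and Steering the Flips}

Fix an order of the move stacks. The \emph{selected} stack is the first
$M_{x,\sigma}$ for which $\sigma$ agrees with $X$ and flipping $x$ decreases
$F$. There is none exactly if $X$ is a local optimum. A move stack is
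\emph{wanted} if it is selected. A rest stack of $x$ is wanted if it is true,
unless the selected stack belongs to $x$ and its base is on. Let
$\chi_S=[S\text{ is wanted}]$.

We compute the bits $\chi_S$ with a circuit whose gates have geometrically
decreasing penalties, as is usual in \PLS-reductions~\cite{JPY,SY}. Its inputs
are the vertex tokens and the bases of the move stacks. It has one output for
each control token of each stack $S$, and this output computes $\chi_S$. We use
NOR gates with one or two inputs and fan-out at most two, and each input of the
circuit is read at most once. This is no restriction, since repeated negation
copies a signal. The circuit has polynomial size. We arrange that the outputs
for move stacks are computed from the vertex tokens alone.

A gate is a line $(z,u,u',z')$ or $(z,u,z')$ of new main tokens, with inputs
$u,u'$ and outputs $z,z'$. A wire is a door that joins its source (a circuit
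input or a gate output) to its target (a gate input or a control token). The
following \emph{logic variables} each have a rule:
\begin{itemize}
  \item a wire should equal its source, and the target of a wire should equal
        the wire;
  \item a gate output should equal the NOR of the inputs of its gate;
  \item the base of a stack should equal its control token.
\end{itemize}
These dependencies are acyclic. Order the logic variables $z_1,\dots,z_N$ so
that each rule refers only to vertex tokens and earlier variables, and put
\[
  B=\sum_{i=1}^N2^{N-i}\,[z_i\text{ violates its rule}].
\]
Flipping a variable that violates its rule decreases $B$. The summand of a gate
output $z$ is a cost of consecutive pairs: the successor of $z$ on the line, or
of the head if $z$ is off, shows whether some input is on. The same holds for
$z'$ by symmetry. All other summands are covered by Lemma~\ref{lem:terms}. So is
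the steering cost
\[
  D=\sum_{\text{links }(g,d,h)}
    \Bigl(2[g\ne o_g]+2[h\ne o_h]+g\,[d\ne o_g]+h\,[d\ne o_h]\Bigr).
\]
The cost of a state is $\Lambda^2A+\Lambda B+D$, where the integer $\Lambda$
exceeds all possible values of $B$ and $D$. States are thus compared
lexicographically by $(A,B,D)$. This completes the construction, which takes
polynomial time.

Let $A^*$ be the cost obtained from $A$ by giving each link the cost
$w_C\,h(1-g)$. The next lemma lets us forget doors and control tokens.

\begin{lemma}\label{lem:steer}
In a locally optimal state, let $t$ be a $g$-token or an $h$-token of a stack
$S$, with $t\ne\chi_S$. Then flipping $t$ strictly increases $A^*$.
\end{lemma}

\begin{proof}
Logic variables other than bases do not occur in $A$, so they obey their rules.
Hence all control tokens of $S$ equal $\chi_S$. If $t$ is the base, then
flipping it decreases $B$. It must therefore increase $A$, and it changes $A^*$
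by the same amount.

Otherwise $t$ lies in a link $(g,d,h)$, whose variables do not occur in $B$. If
$g=h$, then $d=g$, since otherwise flipping $d$ decreases $A$. If $g\ne h$, then
$A$ does not depend on $d$, and $D$ forces $d=\chi_S$. In both cases,
\eqref{eq:link} holds with equality before and after flipping $t$. So the flip
changes $A$ and $A^*$ by the same amount. It leaves $B$ unchanged and decreases
$D$ by at least $2-1$. By local optimality it increases $A$.
\end{proof}

\subsection{The Local Optima}

\begin{lemma}\label{lem:optima}
Every locally optimal state is exact, and its assignment $X$ is a locally
optimal cut.
\end{lemma}

\begin{proof}
Call the flip of a $g$-token or an $h$-token of $S$ \emph{free} if it changes
the token to $\chi_S$ and does not increase $A^*$. By Lemma~\ref{lem:steer},
there is no free flip.

\paragraph{Step 1: the state is regular.}
Let $(a,b)$ be a bad pair. If $b$ is not a base, switch on position $b-1$. This
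saves at least $H$ and increases no link cost. If $b$ is a base, then $a>0$, and
we switch off position $a$. This saves at least $H$ on the line and costs less
than $H$ in a link. Neither flip changes the innermost token, so both decrease
$A$. Hence there is no bad pair. If some $g$-token of a false rest stack is on,
then switching off the innermost one saves its price $H$ and again decreases
$A$.

\paragraph{Step 2: the $h$-tokens follow the $g$-tokens.}
In a link of a wanted stack, $g=1$ implies $h=1$, since otherwise switching on
$h$ is free. In a link of an unwanted stack, $g=0$ implies $h=0$. Otherwise
switching off $h$ saves $w_C$ in the link and loses at most $w_C$ on the term
line. In particular, false rest stacks are empty.

\paragraph{Step 3: vertices at rest.}
Suppose that the true rest stack $R$ of $x$ is wanted. We show that $R$ is full
and that every unwanted move stack of $x$ is empty.

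Switching on the first $g$-token of $R$ that is off would be free. So all are
on, and $R$ is full by Step~2. Next, suppose that the innermost token $g$ that
is on in the other side belongs to an unwanted stack. If $g$ is a base,
switching it off is free. So let $g$ lie in a link $(g,d,h)$ for a term $C$. If
the $x$-literal of $C$ is false, then switching off $g$ saves the price $w_C$
and costs at most $w_C$ in the link, so it is free. If the literal is true, then
$C$ is listed in $R$, and the $x$-group of $C$ has another token that is on.
Switching off $h$ would be free, so $h=0$. But then switching off $g$ is free.
Hence no such $g$ exists, and the unwanted move stacks are empty by Step~2.

\paragraph{Step 4: no stack is selected.}
Suppose that a stack $M$ of $x$ is selected. Step~3 applies to every $y\ne x$.
So the $y$-group of a term has a token that is on exactly if its $y$-literal is
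true. Let $R$ be the true rest stack of $x$.

If the base of $M$ is off, then $R$ is wanted. By Steps~1 and~3, no $g$-token of
a move stack of $x$ is on, and switching on the base is free. So the base is on.
Consequently $R$ is unwanted, and the other move stacks of $x$ are empty by
Steps~1 and~2.

We claim that $M$ is full. Otherwise, by Step~2, it has a first $g$-token $g$
that is off, lying in a link $(g,d,h)$ for a term $C$ on an edge $xy$. The
$y$-literal of $C$ is true, because $M$ is selected. There are three cases.
\begin{itemize}
  \item The $x$-literal is true. Then $g$ has price $0$, and switching it on is
        free.
  \item The $x$-literal is false and $h=1$. Switching on $g$ costs its price
        $w_C$ and saves $w_C$ in the link.
  \item The $x$-literal is false and $h=0$. As $R$ does not list $C$, the whole
        $x$-group of $C$ is off. Switching on $h$ gains $w_C$ on the term line
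        and costs $w_C$ in the link.
\end{itemize}
Each case gives a free flip, which proves the claim.

Next, no $g$-token of $R$ is on. Otherwise let $g$ be the innermost one. If it
is the base, switching it off is free. So let $g$ lie in a link $(g,d,h)$ for a
term $C$ on an edge $xy$. If the $y$-literal of $C$ is true, then $C$ is listed
in the full stack $M$. If it is false, then the whole $y$-group is off. In both
cases the cost of the line of $C$ does not depend on $h$. Hence $h=0$, and
switching off $g$ is free.

Flipping the token of $x$ now changes only the prices of $M$. It changes $A$ by
the weight of the second half of $M$ minus the weight of the first half, which
is negative. This contradicts local optimality.

\medskip
By Step~4, $X$ is a locally optimal cut and all true rest stacks are wanted. By
Steps~2 and~3, these are full and all other stacks are empty. Each link has
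$g=h$, and hence $d=g$. So the state is exact.
\end{proof}

\section{Hardness of the Relocation Heuristics}

\subsection{Node Insertion and Or-opt}

\atsp*

\begin{proof}
Given $G$, build the track system of Section~\ref{sec:maxcut}, and from it the
instance of Section~\ref{sec:tours} restricted to directed tours. Let $\psi$ map
a legal tour to the assignment $X$ of its state, and every other tour to a fixed
assignment. Let $\mathcal R$ be the set of legal tours with an exact state.

A locally optimal tour is legal by Lemma~\ref{lem:repair}, and its state is
locally optimal by Lemma~\ref{lem:flips}(a). By Lemma~\ref{lem:optima}, it lies
in $\mathcal R$ and is mapped to a locally optimal cut. Together with
Theorem~\ref{thm:et}, this proves \PLS-completeness.

We also check that the reduction is tight. Property~(i) of
Definition~\ref{def:tight} was just shown, and (ii) holds because we gave an
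exact state for every $X$. For (iii), consider an improving move from
$T\in\mathcal R$ to $T'$. Then $\Pi(T')=0$, so $T'$ is legal by
Lemma~\ref{lem:repair}, and $A$ does not increase. If $X$ is unchanged, then
$T'\in\mathcal R$ by the first part of Lemma~\ref{lem:exact}. Otherwise, by
Lemma~\ref{lem:flips}(b), the move flips one vertex token and nothing else. By
the second part of Lemma~\ref{lem:exact}, this flip improves the cut and
$T'\in\mathcal R$.
\end{proof}

This proof uses only two properties of the neighborhood: it contains the basic
moves, and each move replaces at most three edges.

\oropt*

\begin{proof}
Take the hands as the vertices of a symmetric instance. Edges between hands of
different cities keep their costs. Each pair $v^-v^+$ gets cost $-K'$, where
$K'$ exceeds twice the sum of the absolute values of all other costs.

If a tour misses a pair $v^-v^+$, move the single vertex $v^+$ next to $v^-$.
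Every removed edge meets $v^-$ or $v^+$, so no pair is lost, and the tour gets
shorter. Hence every local optimum contains all pairs and is a signed tour.
Moreover, an improving move from a signed tour cannot lose a pair, so it leads
to a signed tour. Basic moves are Or-moves of two vertices, and every Or-move
replaces at most three edges. Since Lemmas~\ref{lem:repair} and~\ref{lem:flips}
hold for all signed tours, the proof of Theorem~\ref{thm:atsp} applies unchanged
and gives a tight reduction.
\end{proof}

\subsection{Job Insertion}

The no-wait flow shop is a special case of the asymmetric TSP~\cite{Wis}, and
Mucha and Sviridenko~\cite{MS} gave an approximation-preserving reduction in the
other direction. We need an embedding that has one job per city and also works
when waiting is allowed.

\begin{lemma}\label{lem:flow}
Given asymmetric distances $c$ on the cities $0,1,\dots,n$, one can construct in
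polynomial time a flow shop with jobs $1,\dots,n$ in which the makespan of each
order $\pi$ is the length of the tour $(0,\pi_1,\dots,\pi_n)$ plus a constant.
This holds with and without the no-wait constraint.
\end{lemma}

\begin{proof}
For distinct jobs $i,j$ let $c'(i,j)=c(i,j)-c(i,0)-c(0,j)+\kappa$, where
$\kappa$ makes all values nonnegative. Put $c'(i,i)=0$ and $U=\max c'$. Up to a
constant, the length of the tour is $\sum_{k<n}c'(\pi_k,\pi_{k+1})$.

Take $M=2n^2+1$ machines. Set $q_j(0)=q_j(M)=0$, and for $0\le r<n$ and
$1\le k\le n$ set
\[
  q_j(2nr+2k-1)=-c'(k,j),\qquad q_j(2nr+2k)=2U\,[j=k].
\]
With $L=3U+1$, the processing times $p(j,m)=L+q_j(m)-q_j(m-1)$ are positive.
Their partial sums are $P_j(m)=Lm+q_j(m)$. For $i\ne j$, the difference
$q_i(m)-q_j(m-1)$ is at most $0$ for odd $m$. For $m=2nr+2k$ it equals
$2U[i=k]+c'(k,j)$. Hence
\[
  \delta(i,j):=\max_m\bigl(P_i(m)-P_j(m-1)\bigr)=L+2U+c'(i,j),
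\]
and the maximum is attained at $m=2nr+2i$ for every $r$.

The double sum in~\eqref{eq:makespan} equals
\[
  LM+\sum_{k=1}^{n-1}\bigl(P_{\pi_k}(m_k)-P_{\pi_{k+1}}(m_k-1)\bigr).
\]
The increasing choice $m_k=2n(k-1)+2\pi_k$ maximizes all summands at once. So
the makespan is $LM+\sum_{k<n}\delta(\pi_k,\pi_{k+1})$. Under the no-wait
constraint, $\delta(i,j)$ is the least possible delay between the starts of
consecutive jobs $i$ and $j$, and every job takes total time $LM$. The makespan
is therefore the same.
\end{proof}

\flowshop*

\begin{proof}
Apply Lemma~\ref{lem:flow} to the instance of Theorem~\ref{thm:atsp}, taking a
head city as city $0$. Job insertions are the node insertions of the other
cities. They include all basic moves, since these never move a head city. So the
proof of Theorem~\ref{thm:atsp} gives a tight reduction once more.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:allexp}]
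Given a cut $X$, start from a preimage of $X$ in $\mathcal R$. We have seen that
every improving sequence stays in $\mathcal R$. After deleting repetitions, its
image under $\psi$ is a sequence of improving flips from $X$. If the former ends
in a local optimum, so does the latter. Both statements now follow from
Theorem~\ref{thm:mt}.
\end{proof}

\section{Discussion}

Unless every problem in \PLS{} can be solved in polynomial time, no
polynomial-time algorithm finds a local optimum for any of the three heuristics,
whether or not it proceeds by local search. The two halves of the proof are
independent. To treat another ordering problem, it is enough to realize track
systems in it, in the sense of Lemmas~\ref{lem:repair} and~\ref{lem:flips}.

\paragraph{Limitations.}
Our distances and processing times are exponentially large. This is
unavoidable, since local search takes polynomially many steps on polynomially
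bounded integers. Our TSP instances are metric, but we do not embed them in a
Euclidean space of fixed dimension. The number of machines in
Theorem~\ref{thm:flowshop} grows with the number of jobs, and we do not know the
complexity for a fixed number of machines. In Theorem~\ref{thm:oropt} we use
that a segment may be inserted in either orientation.

\paragraph{A conjecture.}
We have not settled node insertion for \emph{symmetric} distances. The signs of
the hands ensure that a door offers exactly one hand to each of its tracks.
Without signs, both ends of a door can attach to the same track, and the proof
of Lemma~\ref{lem:repair} fails. We expect that a larger gadget can take the
place of the door.

\begin{conjecture}
The symmetric TSP with the node insertion neighborhood is \PLS-complete.
\end{conjecture}

\end{document}
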